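\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cl}{{\mathcal L}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\sm}{\setminus}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Shattering in simplicial and simple lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Sauer--Shelah--Perles inequality for the face lattice of every simplicial complex without free faces, and for the dual lattice. This establishes a conjecture of Cambie, Chornomaz, Dvir, Filmus and Moran for all simplicial and all simple lattices, with no hypothesis on the M\"obius function. The inequality extends to any relatively complemented lattice, provided the minimal non-shattered elements lie in a lower interval of one of these types. For arbitrary lattices the conjecture remains open.

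As an application, the nonempty faces of a complex without free faces can be permuted so that the union of a face and its image is never a face.
\end{abstract}

\maketitle

\section{Introduction}

A subset $F$ of a finite lattice $\cl$ {\it shatters} an element $u$ if every $x\leq u$ is the meet of $u$ with a member of $F$. The lattice is called {\it SSP} if every $F$ shatters at least $|F|$ elements. For boolean lattices this property is Pajor's form \cite{Pa} of the lemma of Sauer \cite{Sa}, Shelah and Perles \cite{She}. Cambie, Chornomaz, Dvir, Filmus \& Moran \cite{CCDFM} showed that SSP lattices are relatively complemented, and conjectured the converse.

The main result of \cite{CCDFM} is that a lattice is SSP if its M\"obius function vanishes on no interval. Its proof is by linear algebra, in the tradition of Frankl \& Pach \cite{FP}, and divides by values of the M\"obius function. The same paper treats relatively complemented lattices in which only $\mu(\hat0,\hat1)$ vanishes, and shows that products of SSP lattices are SSP. Chornomaz has also studied the conjecture for families with few minimal non-shattered elements.

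We prove the conjecture for {\it simplicial} lattices, in which all proper lower intervals are boolean, and for {\it simple} lattices, in which all proper upper intervals are boolean. These classes contain directly indecomposable, relatively complemented lattices in which almost every element is an endpoint of an interval with M\"obius number zero. Our arguments do not involve the M\"obius function. They use the shattering-extremal and strongly shattered sets of Lawrence \cite{La} and of Bollob\'as, Leader \& Radcliffe \cite{BLR,BR}. We do not settle the conjecture in full.

The paper is arranged as follows.

\noindent
{\bf Section 2.} We fix terminology, give equivalent forms of the SSP property, and prove the facts about set families that are needed later.

\noindent
{\bf Section 3.} We treat simplicial lattices, then simple lattices, and then show how the inequality passes from a lower interval to the whole lattice. The three results are combined in Main Theorem~\ref{thm_main}.

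\noindent
{\bf Section 4.} We give examples with many vanishing M\"obius numbers, and derive two consequences for simplicial complexes.

\noindent
{\bf Section 5.} We indicate what is missing for the general case.

\section{Shattering in lattices and in set families}

\subsection{Lattice Terminology}\mbox{ }

\noindent
All lattices and ground sets are finite; see \cite[Ch.\,3]{St} for background. A lattice is {\it relatively complemented} if for all $x\leq u\leq y$ there is a $z$ with $z\wedge u=x$ and $z\vee u=y$.

A {\it complex} on a set $V$ is a nonempty family $\Gamma\subseteq 2^V$ which is closed under taking subsets. Its members are {\it faces}, and its maximal members are {\it facets}. The empty set counts as a face. For $v\in V$ we abbreviate $z\cup\{v\}$ and $z\sm\{v\}$ to $z+v$ and $z-v$. The {\it link} of a face $\sigma$ is
\[
\lk\sigma=\{z\subseteq V\sm\sigma\mid z\cup\sigma\in\Gamma\}.
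\]
Adding a new top element $\hat1$ to $\Gamma$ gives the {\it face lattice} $\widehat\Gamma$. The meet of two faces is their intersection. Their join is their union if this is a face, and is $\hat1$ otherwise.

A lattice with at least two elements is {\it simplicial} if $[\hat0,y]$ is boolean for all $y\neq\hat1$, and {\it simple} if its dual is simplicial. Identifying each $y\neq\hat1$ with the set of atoms below it shows that the simplicial lattices are exactly the face lattices of complexes.

A face is {\it free} if exactly one other face contains it. Free faces correspond to the three-element intervals of $\widehat\Gamma$, so there are none if $\widehat\Gamma$ is relatively complemented. A complex has no free faces if and only if
\begin{equation}\label{eq_exchange}
\text{for each facet $\sigma$ and each $v\in\sigma$ there is $w\notin\sigma$ with $\sigma-v+w\in\Gamma$.}
\end{equation}
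This property is inherited by links.

\subsection{Shattered Elements}\mbox{ }

\noindent
It is often convenient to pass from a family to its complement.

\begin{df}
Let $\cl$ be a lattice. For $x\leq u$, the {\bf fiber} of $u$ over $x$ is
\[
C(x,u)=\{z\in\cl\mid z\wedge u=x\}.
\]
For $F\subseteq\cl$, let $\Str(F)$ be the set of elements {\bf shattered} by $F$, i.e., those all of whose fibers meet $F$. For $W\subseteq\cl$, let $U(W)$ be the set of elements having a fiber contained in $W$.
\end{df}

Thus $U(W)=\cl\sm\Str(\cl\sm W)$.

\begin{prop}\label{prop_equiv}
The following conditions on a lattice $\cl$ are equivalent:
\begin{itemize}
\item[(1)] $\cl$ is SSP.
\item[(2)] $|U(W)|\leq|W|$ for all $W\subseteq\cl$.
\item[(3)] Whenever an element $x(u)\leq u$ is given for each $u\in\cl$, there is a permutation $\pi$ of $\cl$ with $\pi(u)\wedge u=x(u)$ for all $u$.
\item[(4)] For all $W\subseteq\cl$ and all order-reversing $n:\cl\to{\mathbb R}_{\geq0}$,
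\[
\sum_{u\in U(W)}n(u)\,\leq\,\sum_{z\in W}n(z).
\]
\end{itemize}
\end{prop}

\pr

\noindent
\underline{(1)$\Leftrightarrow$(2)}: Put $W=\cl\sm F$.

\noindent
\underline{(2)$\Rightarrow$(3)}: For $R\subseteq\cl$ let $W=\bigcup_{u\in R}C(x(u),u)$. Then $R\subseteq U(W)$, so $|R|\leq|W|$. By Hall's marriage theorem the sets $C(x(u),u)$ have distinct representatives.

\noindent
\underline{(3)$\Rightarrow$(2)}: For $u\in U(W)$ choose $x(u)$ with $C(x(u),u)\subseteq W$, and choose the other $x(u)$ arbitrarily. Then $\pi$ maps $U(W)$ into $W$.

\noindent
\underline{(2)$\Rightarrow$(4)}: Let $P$ be a lower order ideal, and put $W'=W\cup(\cl\sm P)$. For $u\notin P$ we have $C(u,u)=[u,\hat1]\subseteq W'$. Hence $U(W')\supseteq U(W)\cup(\cl\sm P)$, and (2) for $W'$ gives
\[
|U(W)\cap P|\leq|W\cap P|.
\]
The function $n$ is a nonnegative combination of indicator functions of lower order ideals.

\noindent
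\underline{(4)$\Rightarrow$(2)}: Take $n=1$.
\qed

\medskip
We shall quote the following results.

\begin{thm}\label{thm_known} {\rm(\cite{CCDFM})}
\begin{itemize}
\item[(1)] Every SSP lattice is relatively complemented.
\item[(2)] A lattice with $\mu(x,y)\neq0$ for all $x\leq y$ is SSP.
\item[(3)] A direct product of SSP lattices is SSP.
\end{itemize}
\end{thm}

\subsection{Set Families}\mbox{ }

\noindent
For $G\subseteq2^V$ we write $\Sh(G)$ for the family of sets shattered by $G$ in the boolean lattice $2^V$.

\begin{df}
The family $G$ {\bf strongly shatters} $y\subseteq V$ if it contains an interval $[z,z\cup y]$ of $2^V$ with $z\cap y=\emptyset$. The strongly shattered sets form the family $\St(G)$. We call $G$ {\bf extremal} if $|\Sh(G)|=|G|$.
\end{df}

For disjoint sets $z,\tau\subseteq V$, the {\it trace} of $G$ on $\tau$ and the {\it section} of $G$ by the interval $[z,z\cup\tau]$ are, respectively, the families
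\[
\{g\cap\tau\mid g\in G\}\qquad\text{and}\qquad\{s\subseteq\tau\mid z\cup s\in G\}.
\]
The next lemma is known \cite{Pa,La,BLR,BR}. We include its short proof, since we reuse the splitting step.

\begin{lm}\label{lm_cube}
Let $G\subseteq2^V$.
\begin{itemize}
\item[(1)] $|\St(G)|\leq|G|\leq|\Sh(G)|$.
\item[(2)] If $G$ is extremal, then so are all its traces and sections.
\item[(3)] If $|\tau|\geq2$, then $2^\tau\sm\{\emptyset,\tau\}$ is not extremal.
\end{itemize}
\end{lm}

\pr
For $v\in V$ put
\[
G_0=\{z\subseteq V-v\mid z\in G\},\qquad G_1=\{z\subseteq V-v\mid z+v\in G\}.
\]

\noindent
(1) We use induction on $|V|$, the case $V=\emptyset$ being clear. Let $y\subseteq V-v$. If $y\in\St(G)$, then $y\in\St(G_0\cup G_1)$. If $y+v\in\St(G)$, then $y\in\St(G_0\cap G_1)$. Therefore
\[
|\St(G)|\leq|G_0\cup G_1|+|G_0\cap G_1|=|G|.
\]
Next, $G$ shatters every $y\in\Sh(G_0)\cup\Sh(G_1)$, and it shatters $y+v$ for every $y\in\Sh(G_0)\cap\Sh(G_1)$. Therefore
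\begin{equation}\label{eq_split}
|\Sh(G)|\geq|\Sh(G_0)|+|\Sh(G_1)|\geq|G_0|+|G_1|=|G|.
\end{equation}

\noindent
(2) If $G$ is extremal, equality holds throughout \eqref{eq_split}. So $G_0$ and $G_1$ are extremal, and the members of $\Sh(G)$ avoiding $v$ are exactly those of $\Sh(G_0)\cup\Sh(G_1)$. They are also exactly the sets shattered by the trace $G_0\cup G_1$. Since $\Sh(G_0)\cap\Sh(G_1)$ contains $\Sh(G_0\cap G_1)$, part (1) gives
\[
|\Sh(G_0\cup G_1)|\leq|G_0|+|G_1|-|G_0\cap G_1|=|G_0\cup G_1|.
\]
Thus $G_0\cup G_1$ is extremal as well. All traces and sections are obtained by repeating these steps.

\noindent
(3) This family has $2^{|\tau|}-2$ members. It shatters $\tau-v$ for each $v\in\tau$, the empty trace being supplied by $\{v\}$. Hence it shatters $2^{|\tau|}-1$ sets.
\qed

\section{Complexes without free faces}

\noindent
For both $\widehat\Gamma$ and its dual, the difficulty comes from the one element that is not a face. In the simplicial case it may belong to the family, and we must find one more shattered set. In the simple case it gives every face an additional fiber.

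\subsection{Simplicial Lattices}

\begin{prop}\label{prop_simplicial}
If the complex $\Gamma$ has no free faces, then $\widehat\Gamma$ is SSP.
\end{prop}

\pr
Let $F\subseteq\widehat\Gamma$ and $G=F\cap\Gamma$. Each set shattered by $G$ lies in a member of $G$, and so is a face. Hence $\Sh(G)\subseteq\Str(F)$. By Lemma~\ref{lm_cube}(1) we are done unless $\hat1\in F$ and $G$ is extremal, so assume both. The cases $G=\emptyset$ and $G=\Gamma$ are trivial. In the remaining cases choose a maximal element $z$ of $\Gamma\sm G$.

\vskip3pt
\noindent
{\bf Step 1:} {\em The face $z$ is a facet.}

\noindent
Suppose not. Then $T=\{v\in V\sm z\mid z+v\in\Gamma\}$ is nonempty, and every face containing $z$ lies in $z\cup T$. If $z\cup T$ were a face, it would be a facet violating \eqref{eq_exchange} for any $v\in T$. So there is a minimal $\tau\subseteq T$ with $z\cup\tau\notin\Gamma$, and $|\tau|\geq2$.

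All sets strictly between $z$ and $z\cup\tau$ are faces, and they belong to $G$ by the maximality of $z$. Neither $z$ nor $z\cup\tau$ belongs to $G$. The section of $G$ by $[z,z\cup\tau]$ is thus $2^\tau\sm\{\emptyset,\tau\}$, contradicting Lemma~\ref{lm_cube}(2) and~(3).

\vskip3pt
\noindent
{\bf Step 2:} {\em Some face is shattered by $F$ but not by $G$.}

\noindent
Since $z$ is a facet outside $G$, no member of $G$ contains it. Choose a minimal subset $\rho\subseteq z$ which lies in no member of $G$, and let $H$ be the trace of $G$ on $\rho$. Then $H$ is extremal, $\rho\notin H$, and $\rho-v\in H$ for every $v\in\rho$.

Suppose that some proper subset of $\rho$ is missing from $H$, and let $s$ be a maximal one. Then $|\rho\sm s|\geq2$, and $H$ contains every element of $[s,\rho]$ except its two endpoints. This again contradicts Lemma~\ref{lm_cube}(2) and~(3). Hence $H=2^\rho\sm\{\rho\}$.

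The set $\rho$ is a face, and its only missing trace is $\rho=\hat1\wedge\rho$. So $\rho\in\Str(F)\sm\Sh(G)$, and
\[
|\Str(F)|\geq|\Sh(G)|+1=|F|.
\]
\qed

\subsection{Simple Lattices}\mbox{ }

\noindent
For a face $y$ of $\Gamma$ and a family $W\subseteq2^V$ put
\[
N_\Gamma(y)=\{z\in\Gamma\mid z\cup y\notin\Gamma\},\qquad
Y_\Gamma(W)=\{y\in\Gamma\mid N_\Gamma(y)\subseteq W\}.
\]
Since $N_\Gamma(y)$ grows with $y$, the family $Y_\Gamma(W)$ is a subcomplex of $\Gamma$. The following lemma shows that all of it can be added to the left side of the inequality $|\St(W)|\leq|W|$, at a cost of one.

\begin{lm}\label{lm_key}
Let $\Gamma$ be a complex on $V$ without free faces, and let $W\subseteq2^V$. Then
\[
|\St(W)\cup Y_\Gamma(W)|\,\leq\,|W|+1.
\]
\end{lm}

\pr
We use induction on $|V|$. If $Y_\Gamma(W)=\{\emptyset\}$, which includes the case $V=\emptyset$, the claim follows from Lemma~\ref{lm_cube}(1). Otherwise choose a vertex $v$ with $\{v\}\in Y_\Gamma(W)$. Put $\Lambda=\lk\{v\}$, $Y=\St(W)\cup Y_\Gamma(W)$, and
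\begin{align*}
A&=\{z\subseteq V-v\mid z\in W\text{ or }z+v\in W\},\\
B&=\{z\subseteq V-v\mid z\in W\text{ and }z+v\in W\}.
\end{align*}
Then $|A|+|B|=|W|$. Let $y\subseteq V-v$.

\vskip3pt
\noindent
{\bf Step 1:} {\em If $y\in Y$, then $y\in\St(A)$.}

\noindent
This is clear for $y\in\St(W)$, so let $y\in Y_\Gamma(W)$. There is a facet $\sigma\supseteq y$ with $v\notin\sigma$. Indeed, take any facet $\sigma'\supseteq y$. If $v\in\sigma'$, choose $w$ as in \eqref{eq_exchange} and extend $\sigma'-v+w$ to a facet $\sigma$. This facet avoids $v$, since otherwise it would properly contain $\sigma'$.

Now let $\sigma\sm y\subseteq z\subseteq\sigma$. If $z+v\notin\Gamma$, then $z\in N_\Gamma(\{v\})\subseteq W$, by the choice of~$v$. If $z+v\in\Gamma$, then
\[
(z+v)\cup y=\sigma+v\notin\Gamma,
\]
so $z+v\in N_\Gamma(y)\subseteq W$. In both cases $z\in A$. Thus $A$ contains $[\sigma\sm y,\sigma]$.

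\vskip3pt
\noindent
{\bf Step 2:} {\em If $y+v\in Y$, then $y\in\St(B)\cup Y_\Lambda(B)$.}

\noindent
If $y+v\in\St(W)$, then $y\in\St(B)$. Let $y+v\in Y_\Gamma(W)$, so that $y\in\Lambda$. For $z\in N_\Lambda(y)$, both $z$ and $z+v$ are faces of $\Gamma$, whereas $(z\cup y)+v$ is not. Hence both lie in $N_\Gamma(y+v)\subseteq W$, and $z\in B$. This shows $y\in Y_\Lambda(B)$.

\vskip3pt
The complex $\Lambda$ on $V-v$ has no free faces. By Lemma~\ref{lm_cube}(1) and the induction hypothesis,
\[
|Y|\leq|\St(A)|+|\St(B)\cup Y_\Lambda(B)|\leq|A|+|B|+1=|W|+1.
\]
\qed

\begin{prop}\label{prop_simple}
If the complex $\Gamma$ has no free faces, then the dual of $\widehat\Gamma$ is SSP.
\end{prop}

\pr
We verify Proposition~\ref{prop_equiv}(2) for the dual lattice, but write everything in the order of $\widehat\Gamma$. The fibers of $y$ are then the sets $\{z\mid z\vee y=x\}$ with $x\geq y$. If $y$ is a face, they are the intervals $[x\sm y,x]$ for faces $x\supseteq y$, and the set $N_\Gamma(y)\cup\{\hat1\}$. The only fiber of $\hat1$ is the whole lattice.

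Let $W$ be a proper subset of $\widehat\Gamma$, the other case being trivial, and put $W_0=W\cap\Gamma$. If $\hat1\notin W$, then $U(W)\subseteq\St(W_0)$ and Lemma~\ref{lm_cube}(1) applies. If $\hat1\in W$, then $U(W)\subseteq\St(W_0)\cup Y_\Gamma(W_0)$, and Lemma~\ref{lm_key} gives $|U(W)|\leq|W_0|+1=|W|$.
\qed

\subsection{Passing From An Interval To The Lattice}

\begin{prop}\label{prop_lift}
Let $\cl$ be relatively complemented, let $W\subseteq\cl$, and let $m$ be an upper bound of the minimal elements of $U(W)$. If $[\hat0,m]$ is SSP, then $|U(W)|\leq|W|$.
\end{prop}

\pr
For $t\leq m$ put $n(t)=|C(t,m)|$. We claim that $n$ is order-reversing. Let $t\leq t'\leq m$. For each $z\in C(t',m)$ choose a complement $z'$ of $t'$ in $[t,z]$. Then
\[
z'\wedge m=z'\wedge z\wedge m=z'\wedge t'=t,
\]
and $z=z'\vee t'$ can be recovered from $z'$. So $n(t')\leq n(t)$.

Let $W_0=\{t\leq m\mid C(t,m)\subseteq W\}$, and let $U_0$ denote $U(W_0)$, formed in the lattice $[\hat0,m]$. Given $u\in U(W)$, choose a minimal element $u_0\leq u$ of $U(W)$ and an element $x\leq u_0$ with $C(x,u_0)\subseteq W$. Note that $u_0\leq u\wedge m$. If $t\leq m$ satisfies $t\wedge(u\wedge m)=x$, then $t\wedge u_0=x$, and therefore $C(t,m)\subseteq C(x,u_0)\subseteq W$. This proves $u\wedge m\in U_0$. By Proposition~\ref{prop_equiv}(4),
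\[
|U(W)|\leq\sum_{t\in U_0}n(t)\leq\sum_{t\in W_0}n(t)\leq|W|.
\]
\qed

\medskip
We can now state the main result.

\begin{thm}\label{thm_main}
Let $\cl$ be a finite lattice.
\begin{itemize}
\item[(1)] If $\cl$ is simplicial or simple, then it is SSP if and only if it is relatively complemented.
\item[(2)] Let $\cl$ be relatively complemented, let $F\subseteq\cl$, and let $m$ be an upper bound of the minimal elements not shattered by $F$. Suppose that $[\hat0,m]$ is a direct product of lattices, each of which is simplicial, is simple, or has nowhere vanishing M\"obius function. Then $|\Str(F)|\geq|F|$.
\end{itemize}
\end{thm}

\pr
(1) Necessity is Theorem~\ref{thm_known}(1). Conversely, let $\cl$ be relatively complemented. Then $\cl$ or its dual is the face lattice of a complex without free faces, so Proposition~\ref{prop_simplicial} or Proposition~\ref{prop_simple} applies.

(2) Each factor is isomorphic to an interval of $\cl$, and so is relatively complemented. It is SSP by (1) or by Theorem~\ref{thm_known}(2). Hence $[\hat0,m]$ is SSP by Theorem~\ref{thm_known}(3). Apply Proposition~\ref{prop_lift} to $W=\cl\sm F$.
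\qed

\section{Instances and consequences}

\subsection{Lattices With Many Vanishing M\"obius Numbers}\mbox{ }

\noindent
In a face lattice, $\mu(\sigma,\hat1)$ is the reduced Euler characteristic of $\lk\sigma$. Up to sign, reduced Euler characteristics multiply under the join of complexes, and joins preserve condition \eqref{eq_exchange}.

Let $P$ be the six-vertex triangulation of the real projective plane. It has $32$ faces, none of them free. Its reduced Euler characteristic is zero, and the links of its nonempty faces are spheres. Let $\Gamma_k$ be the join of $k$ copies of $P$. In $\widehat\Gamma_k$ we have $\mu(\sigma,\hat1)=0$ exactly when $\sigma$ misses one of the copies. This happens for $32^k-31^k$ of the $32^k$ faces, a proportion tending to one.

Moreover, $\widehat\Gamma_k$ is directly indecomposable. In a nontrivial decomposition both factors would be isomorphic to proper lower intervals, and the lattice would be boolean. For $k\geq2$ neither $\widehat\Gamma_k$ nor its dual is therefore covered by the results of \cite{CCDFM} recalled in the introduction. Both are SSP by Theorem~\ref{thm_main}.

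Further examples come from any relatively complemented lattice $\ck$ with at least two elements. Let $\Gamma$ be the complex of chains in $\ck\sm\{\hat0,\hat1\}$. An element of a maximal chain can be exchanged for a complement in the interval between its two neighbors, so \eqref{eq_exchange} holds. For a face $\sigma=\{c_1<\dots<c_r\}$, with $c_0$ and $c_{r+1}$ the bottom and top of $\ck$, we have
\[
\mu_{\widehat\Gamma}(\sigma,\hat1)=\pm\prod_{i=0}^{r}\mu_\ck(c_i,c_{i+1}).
\]
Thus each vanishing M\"obius number of $\ck$ reappears in the SSP lattice $\widehat\Gamma$.

\subsection{Unions Of Faces}\mbox{ }

\noindent
The simple case has consequences that can be stated without lattices.

\begin{crl}
Let $\Gamma$ be a complex without free faces.
\begin{itemize}
\item[(1)] There is a permutation $\pi$ of the nonempty faces such that $\sigma\cup\pi(\sigma)\notin\Gamma$ for every nonempty face $\sigma$.
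\item[(2)] If $Y,Z\subseteq\Gamma$ and $y\cup z\in\Gamma$ for all $y\in Y$ and $z\in Z$, then
\[
|Y|+|Z|\leq|\Gamma|+1.
\]
\end{itemize}
\end{crl}

\pr
By Proposition~\ref{prop_simple} and Proposition~\ref{prop_equiv}(3), there is a permutation $\pi$ of $\widehat\Gamma$ with $\pi(u)\vee u=\hat1$ for all $u$. It must interchange $\emptyset$ and $\hat1$, which gives (1). In (2), the sets $\pi(Y)$ and $Z$ are disjoint subsets of $\widehat\Gamma$.
\qed

\medskip
The bound in (2) is attained by $Y=\{\emptyset\}$ and $Z=\Gamma$. Some hypothesis on $\Gamma$ is needed, since both statements fail for a simplex with at least one vertex.

\section{An outlook}

Proposition~\ref{prop_lift} restricts a smallest counterexample to the conjecture of \cite{CCDFM}, should one exist: for any violating family, the minimal non-shattered elements must have join $\hat1$.

The proof of Lemma~\ref{lm_key} depends on the fact that a face $z$ avoiding $v$ is determined by $z\vee v$ whenever this join is a face. This fails as soon as polygons are allowed as cells, and it fails in projective geometries. There the M\"obius function is available instead. A natural next case, calling for a combination of the two methods, is that of relatively complemented lattices with $\mu(x,y)\neq0$ for all $\hat0<x\leq y$.

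\begin{thebibliography}{CCDFM}

\bibitem[BLR]{BLR} B.~Bollob\'as, I.~Leader, A.\,J.~Radcliffe, {\em Reverse Kleitman inequalities}, Proc. London Math. Soc. (3) {\bf 58} (1989), 153--168.

\bibitem[BR]{BR} B.~Bollob\'as, A.\,J.~Radcliffe, {\em Defect Sauer results}, J. Combin. Theory Ser. A {\bf 72} (1995), 189--208.

\bibitem[CCDFM]{CCDFM} S.~Cambie, B.~Chornomaz, Z.~Dvir, Y.~Filmus, S.~Moran, {\em A Sauer--Shelah--Perles lemma for lattices}, Electron. J. Combin. {\bf 27} (2020), no.~4, Paper 4.19.

\bibitem[FP]{FP} P.~Frankl, J.~Pach, {\em On the number of sets in a null $t$-design}, European J. Combin. {\bf 4} (1983), 21--23.

\bibitem[La]{La} J.~Lawrence, {\em Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. {\bf 104} (1983), 155--173.

\bibitem[Pa]{Pa} A.~Pajor, {\em Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours {\bf 16}, Hermann, Paris, 1985.

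\bibitem[Sa]{Sa} N.~Sauer, {\em On the density of families of sets}, J. Combin. Theory Ser. A {\bf 13} (1972), 145--147.

\bibitem[She]{She} S.~Shelah, {\em A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. {\bf 41} (1972), 247--261.

\bibitem[St]{St} R.\,P.~Stanley, {\em Enumerative Combinatorics, Vol.~1}, 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
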